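\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\su}{\sigma_{\mathrm{u}}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\eps}{\varepsilon}

\title[Spectra that force eigenvalues]{Which spectra force an invariant measure\\ to come from eigenvectors?}
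\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which compact subsets $K$ of the unit circle every Hilbert space operator with a non-trivial invariant measure and unimodular approximate point spectrum in $K$ has an eigenvalue. A Khintchine-type condition on $K$ is shown to be sufficient, because it gives every ergodic measure a finite second moment. This covers sets of dimension one and sets of multiplicity. On the other hand, the conclusion fails for every set containing an infinite cube and for some independent sets, and no Borel condition on $K$ decides it. For Kronecker spectrum we classify all ergodic measures, on any separable Banach space and without moment assumptions. We also show that the Foia\c{s}--Str\u{a}til\u{a} theorem is false for general independent sets.
\end{abstract}
\maketitle

\section{Introduction and main results}

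Let $T$ be a bounded linear operator on a separable complex Hilbert space $\Hc$. By an invariant measure we mean a $T$-invariant Borel probability measure $\varrho$, and we call it non-trivial if $\varrho\neq\delta_0$. Eigenvectors with eigenvalue on the unit circle $\Sc$ produce such measures. Under a moment condition there is a converse.

\begin{theorem}[\cite{Fl}, {\cite[Lemma 4.4]{GL}}]\label{thm:fly}
If $\varrho$ is $T$-invariant and $\int\|x\|^2\,\varrho(dx)<\infty$, then the support of $\varrho$ lies in the closed span of the unimodular eigenvectors of $T$.
\end{theorem}

Answering \cite[Question 8.3]{GMM}, Steenbeck \cite{St} constructed an operator with a non-trivial invariant measure and no eigenvalues. Zhao \cite{Zh} has examples in which the measure is ergodic with full support. Steenbeck also proved that a non-trivial invariant measure always makes the set
\[
 \su(T):=\sigma_{\mathrm{ap}}(T)\cap\Sc
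\]
non-empty, where $\sigma_{\mathrm{ap}}$ is the approximate point spectrum. He then asked when this spectrum has to contain an eigenvalue, and how far spectral geometry governs invariant measures. We study the following form of his question.

\begin{question}\label{q:main}
Call a compact set $K\subset\Sc$ \emph{forcing} if every operator $T$ on a separable complex Hilbert space that has a non-trivial invariant measure and satisfies $\su(T)\subset K$ has an eigenvalue. Which sets are forcing?
\end{question}

The operator is arbitrary here, and so are the tails of the measure. One might therefore expect that only countable sets can be forcing. This is far from true. What matters is whether the frequencies in $K$ can interfere with each other.

\begin{definition}\label{def:kh}
A compact set $K\subset\Sc$ is a \emph{Khintchine set} if there is $C\ge1$ with the following property. For every $\eps>0$ there are a partition of $K$ into closed sets $A_1,\dots,A_J$, points $\lambda_1,\dots,\lambda_J\in\Sc$ and a random integer $N$ with finitely many values such that
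\begin{equation}\label{eq:pieces}
 |z-\lambda_j|\le\eps\quad\text{and}\quad |z^N-\lambda_j^N|\le \eps/\sqrt J\qquad(z\in A_j),
\end{equation}
and such that for all $a\in\C^J$, with its Euclidean norm,
\begin{equation}\label{eq:kh}
 C^{-1}\|a\|\le \E\Big|\sum_j a_j\lambda_j^N\Big|,\qquad \E\Big|\sum_j a_j\lambda_j^N\Big|^2\le C^2\|a\|^2 .
\end{equation}
\end{definition}

Recall that a set is \emph{independent} if distinct points $z_j$ of it satisfy no relation $\prod z_j^{c_j}=1$ with integers $c_j$ not all zero. A compact set is a \emph{Kronecker set} if every continuous unimodular function on it is a uniform limit of powers $z^n$. Kronecker sets are independent. By Lemma~\ref{lem:examples}, the Khintchine sets include single points, Kronecker sets, their $d$-fold product sets, and sets without approximate solutions of $z_1z_2=z_3z_4$ at a sequence of scales.

\begin{theorem}\label{thm:forcing}
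Let $T$ be a bounded operator on a separable complex Hilbert space.
\begin{enumerate}
\item[(a)] If $\su(T)$ is contained in a Khintchine set, then every ergodic invariant measure has a finite second moment. Hence the support of \emph{every} invariant measure lies in the closed span of the unimodular eigenvectors.
\item[(b)] Every compact set contained in a countable union of Khintchine sets is forcing.
\end{enumerate}
\end{theorem}

In the other direction, call a set of the form
\[
 \Big\{\lambda\prod_{j\in F}\xi_j : F\subset\N\text{ finite}\Big\},\qquad \lambda,\xi_j\in\Sc,\quad \xi_j\ne1,\quad \xi_j\to1,
\]
an \emph{infinite cube}. Every symmetric Cantor set contains one. Cubes of a fixed finite dimension are no obstruction, since they occur in product sets of Kronecker sets.

\begin{theorem}\label{thm:nonforcing}
Let $K\subset\Sc$ be a compact set containing an infinite cube. Then there is an operator $T$ on a separable complex Hilbert space with $\sigma(T)\subset K$ that has a non-trivial invariant measure and no eigenvalues. There is also an independent compact set $K$ for which this holds.
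\end{theorem}

Together, the two theorems settle what can be said about Question~\ref{q:main} in terms of size, and they rule out a simple characterization.

\begin{corollary}\label{cor:size}
\begin{enumerate}
\item[(a)] There are forcing sets of Hausdorff dimension $1$. There are also forcing sets that carry a probability measure whose Fourier coefficients tend to zero.
\item[(b)] No compact set of positive Lebesgue measure is forcing. For every Hausdorff gauge there is a null set that is not forcing.
\item[(c)] The forcing sets do not form a Borel, or even an analytic, family in the space of compact subsets of $\Sc$.
\end{enumerate}
\end{corollary}

For Kronecker spectrum one can list all ergodic measures. A \emph{Steinhaus} variable is one that is uniformly distributed on $\Sc$.

\begin{theorem}\label{thm:kronecker}
Let $T$ be a bounded operator on a separable complex Banach space such that $\su(T)$ is a Kronecker set. Then the ergodic invariant measures are exactly the laws of the almost surely convergent sums
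\[
 Y+\sum_i\zeta_iv_i .
\]
Here $Y$ is a centered Gaussian vector (possibly zero) whose law is $T$-invariant and weakly mixing, the $v_i$ are eigenvectors with distinct unimodular eigenvalues, and the $\zeta_i$ are Steinhaus variables, independent of each other and of $Y$.
\end{theorem}

This removes the moment hypothesis from the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS}, which we use in the proof. That theorem says that an ergodic stationary $L^2$ process is Gaussian if its spectral measure is continuous and carried by a Kronecker set. Parreau \cite{Pa} extended it to independent Helson sets, and to all independent compact sets if the moments of the process satisfy Carleman's condition. Our construction shows that these additional hypotheses cannot both be dropped.

\begin{theorem}\label{thm:indep}
There is an ergodic stationary complex $L^2$ process that is not Gaussian, although its spectral measure is continuous and carried by an independent compact set.
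\end{theorem}

The positive results rest on an inequality in which neither the norm of $T$ nor any moment of $\varrho$ appears.

\begin{theorem}\label{thm:motion}
Let $\varrho$ be an invariant measure of a bounded operator $T$ on a separable complex Hilbert space. Let $n\ge1$ and suppose that $|z^n-1|\le\tau$ on $\su(T)$. Then for $0<\eta\le1$,
\[
 \varrho\big(\|T^nx-x\|>\eta\|x\|\big)\le70\sqrt{\tau/\eta}.
\]
\end{theorem}

The case $n=1$, $\tau=0$ is, on Hilbert space, Steenbeck's theorem that a measure not concentrated on fixed points produces a point of $\su(T)\setminus\{1\}$.

Several ideas come from earlier work. Lemma~\ref{lem:periodic} adapts the combination of Poincar\'e recurrence and discrete Fourier transform in \cite{St}, and the idea of excluding eigenvectors by strengthening the norm of a shift space is also from there. Carleman transforms of stationary sequences appear in \cite{BSW}. Localizing a countable spectrum at an isolated point is a classical device, see \cite{Lo}. Condition \eqref{eq:kh} is modelled on Rudin's $\Lambda(2)$ sets \cite{Ru}, and Lemma~\ref{lem:bernstein} is a vector-valued relative of the estimates for logarithmic derivatives in \cite{Na}. Trigonometric polynomials that are small in measure but have a prescribed coefficient are a standard tool in Menshov representation theory \cite{KO}. Corollary~\ref{cor:size}(c) parallels the theorem of Kaufman and Solovay on sets of uniqueness, see \cite{KL}.

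\subsection*{Outlook}
We do not obtain a necessary and sufficient condition for forcing, and by Corollary~\ref{cor:size}(c) any such condition must be non-Borel. It would still be interesting to decide concrete cases, such as fractal percolation sets of dimension less than one. Theorem~\ref{thm:nonforcing} shows that for operators whose unimodular spectrum contains an arc, a proof that eigenvalues exist has to use more than the spectrum. We leave open the question on diffusion semigroups at the end of the introduction of \cite{St}.

\section{Proofs}

\subsection{The spectrum of a stationary process}

Let $S$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$, and let $f$ be a measurable map from $\Omega$ to a separable complex Banach space $\Xc$. Write $f_n=f\circ S^n$. We call $f$ \emph{tempered} if $\limsup_{|n|\to\infty}\|f_n\|^{1/|n|}\le1$ almost surely. Its Carleman transform is then the random holomorphic function
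\[
 G(z)=\sum_{n\ge0}z^{-n-1}f_n\quad(|z|>1),\qquad G(z)=-\sum_{n<0}z^{-n-1}f_n\quad(|z|<1).
\]
It satisfies
\begin{equation}\label{eq:shift}
 G(z)\circ S=zG(z)-f .
\end{equation}
Let $\spec(f)$ be the smallest closed subset of $\Sc$ off which $G$ almost surely extends holomorphically. If $\spec(f)=\emptyset$, then $f=0$ by Liouville's theorem.

\begin{lemma}\label{lem:process}
Let $\varrho$ be an ergodic invariant measure of a bounded operator $T$ on $\Xc$. Then there are $(\Omega,\PP,S)$ as above and a tempered $f$ with law $\varrho$ such that $f\circ S=Tf$ and $\spec(f)\subset\su(T)$.
\end{lemma}
\begin{proof}
Take the natural extension of $(\Xc,\varrho,T)$ and let $f$ be the zeroth coordinate. Choose $R$ with $\PP(\|f\|\le R)>0$. By the ergodic theorem in both time directions, the last $m\le n$ with $\|f_m\|\le R$ satisfies $n-m=o(|n|)$. Since $f_n=T^{n-m}f_m$, the map $f$ is tempered.

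By \eqref{eq:shift} we have $(z-T)G(z)=f$ for $z\notin\Sc$. Let $\lambda\in\Sc\setminus\su(T)$. On a disc around $\lambda$ the operators $z-T$ are uniformly bounded below, so $G$ is bounded on this disc minus $\Sc$. The identity $(z-T)(G(z)-G(z'))=(z'-z)G(z')$ shows that $G$ is Lipschitz there. So $G$ extends continuously across the circle, and the extension is holomorphic by Morera's theorem.
\end{proof}

Suppose that $\spec(f)\subset K$ and that $A$ is a relatively clopen subset of the compact set $K$. Let $\Gamma$ be a cycle in $\C\setminus(K\cup\{0\})$ with winding number $1$ around $A$ and $0$ around $(K\setminus A)\cup\{0\}$. Put $f^A=\frac1{2\pi i}\oint_\Gamma G(z)\,dz$. By \eqref{eq:shift},
\[
 f^A\circ S^n=\frac1{2\pi i}\oint_\Gamma z^nG(z)\,dz\qquad(n\in\Z).
\]
We may take $\Gamma$ arbitrarily close to $A$. Hence $f^A$ is tempered, its Carleman transform is $\frac1{2\pi i}\oint_\Gamma G(\zeta)(z-\zeta)^{-1}d\zeta$, and $\spec(f^A)\subset A$. For a partition of $K$ into closed sets $A_1,\dots,A_J$, the residue at infinity gives $f=\sum_jf^{A_j}$. If $f\circ S=Tf$, then $G\circ S=TG$, and therefore $f^A\circ S=Tf^A$.

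\begin{lemma}\label{lem:periodic}
Let $f^1,\dots,f^J$ be tempered, and let $V_j\subset\Sc$ be an open set containing $\spec(f^j)$. For almost every $\omega$ there are a sequence of integers $M\to\infty$ and, for each such $M$, trigonometric polynomials
\[
 p_j(t)=\sum_{z\in V_j,\ z^M=1}z^t\,b_{j,z},\qquad b_{j,z}\in\Xc,
\]
such that $\max_j\max_{0\le t<M}\|f^j_t(\omega)-p_j(t)\|\to0$, where $t$ runs over integers.
\end{lemma}
\begin{proof}
Let $G_j$ be the Carleman transform of $f^j$. If $z^M=1$ and $z\notin V_j$, then iterating \eqref{eq:shift} gives
\[
 \sum_{t=0}^{M-1}z^{-t}f^j_t=z\big(G_j(z)-G_j(z)\circ S^M\big).
\]
Expand $(f^j_t)_{0\le t<M}$ in its discrete Fourier series and discard the frequencies outside $V_j$. The error is at most $\sup_{\Sc\setminus V_j}\|G_j-G_j\circ S^M\|$. The restrictions of the $G_j$ form a random element of the separable space $\prod_jC(\Sc\setminus V_j,\Xc)$. By Poincar\'e recurrence the errors tend to zero along a subsequence.
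\end{proof}

\subsection{A Bernstein inequality without moments}

Bernstein's inequality compares the variation of a band-limited function with its supremum. We need to compare it with the value at the point itself, with constants that do not depend on the dimension.

\begin{lemma}\label{lem:bernstein}
Let $q$ be a trigonometric polynomial with values in a Hilbert space, with period $M$ and frequencies in $[-\tau,\tau]$. Let $L>0$. Then for all $t\in[0,M)$ outside a set of measure at most $3M\sqrt{\tau L}$,
\[
 \sup_{s\in\C,\ |s|\le L}\|q(t+s)\|\le16\|q(t)\|.
\]
\end{lemma}
\begin{proof}
After rescaling, $M=2\pi$ and $q(t)=\sum_{|j|\le d}b_je^{ijt}$ with $d\le\tau$ and $b_j\in\C^r$. We may assume $q\ne0$, $d\ge1$ and $dL\le1$. By the Fej\'er--Riesz theorem there is a scalar polynomial $Q$ of degree at most $2d$, without zeros in the open unit disc, such that $\|q(t)\|=|Q(e^{it})|$ for real $t$. Put $F(w)=e^{-idw}Q(e^{iw})$.

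The rational function $Q(z)^{-1}\sum_jb_jz^{j+d}$ has norm $1$ on the circle and no poles in the disc. So it has norm at most $1$ in the disc. The same holds for the polynomial $\overline{q(\bar w)}$ in place of $q(w)$. Thus
\begin{equation}\label{eq:major}
 \|q(w)\|\le|F(w)|\quad\text{and}\quad\|q(\bar w)\|\le|F(w)|\qquad(\operatorname{Im}w\ge0).
\end{equation}
With $z=e^{iw}$ and $\rho$ running over the zeros of $Q$, let
\[
 g(w):=i\frac{F'(w)}{F(w)}=d-\sum_\rho\frac z{z-\rho}.
\]
For $|z|<1\le|\rho|$ we have $\operatorname{Re}\frac z{z-\rho}<\frac12$. Hence $\operatorname{Re}g>0$ in the upper half-plane. Also, $g$ is a holomorphic function of $z$ in the unit disc, with value $d$ at $z=0$.

Since $\partial_y\log|F(t+iy)|=\operatorname{Re}g$, the modulus $|F|$ increases along vertical lines. The non-negative function $\log|F(t+iL)/F(t)|$ has mean $dL$ over a period. So it is at most $1$ outside a proportion $dL$ of all $t$.

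Next, $|g|^{1/2}\le\sqrt2\operatorname{Re}g^{1/2}$, and $\operatorname{Re}g^{1/2}$ has mean $\sqrt d$ on each horizontal line. So $L|g(t+iL)|\le1$ outside a proportion $\sqrt{2dL}$ of all $t$. The Schwarz--Pick lemma gives $|g'|\le|g|/L$ on the line $\operatorname{Im}w=L$. For the remaining $t$ and real $|x|\le L$ we therefore have $|g(t+x+iL)|\le e^{|x|/L}/L$, and hence
\[
 \log|F(t+x+iL)/F(t+iL)|\le e-1 .
\]
Together with \eqref{eq:major} and the monotonicity of $|F|$, this gives $\|q(t+s)\|\le e^e\|q(t)\|$ for $|s|\le L$. Finally, $e^e<16$ and $dL+\sqrt{2dL}\le3\sqrt{dL}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f^1,\dots,f^J$ be tempered with values in a separable Hilbert space. Let $n\in\Z$ and $u_1,\dots,u_J\in\Sc$, and suppose that $|z^n-u_j|\le\tau$ on $\spec(f^j)$ for each $j$. Then for $0<\eta\le1$,
\[
 \PP\Big(\sum_j\|f^j_n-u_jf^j\|^2>\eta^2\sum_j\|f^j\|^2\Big)\le70\sqrt{\tau/\eta}.
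\]
\end{proposition}
\begin{proof}
We may assume $\tau>0$. Apply Lemma~\ref{lem:periodic} with $V_j=\{z:|z^n-u_j|<2\tau\}$. For large $M$ choose $M$-th roots of unity $w_j$ with $|w_j-u_j|\le\min(\tau,\eta/4)$. For $t\in\Z/M\Z$ define
\[
 q_t(s)=\Big(\sum_zz^t\,e^{is\arg(z^n\bar w_j)}\,b_{j,z}\Big)_{j\le J}.
\]
This is a Hilbert space valued trigonometric polynomial with period $M$ and frequencies in $[-5\tau,5\tau]$. At integers $s$ it equals $(\bar w_j^{\,s}p_j(t+ns))_j$.

Apply Lemma~\ref{lem:bernstein} with $L=100/\eta$. For all but a proportion $70\sqrt{\tau/\eta}$ of the integers $s\in[0,M)$, the interval $[s,s+1)$ contains a non-exceptional point $s'$. By the Schwarz lemma, $\|q_t(s'+v)-q_t(s')\|\le17|v|L^{-1}\|q_t(s')\|$ for $|v|\le L$. It follows that $\|q_t(s+1)-q_t(s)\|\le\frac\eta4\|q_t(s)\|$.

If $(t,s)$ is uniform on $(\Z/M\Z)^2$, then $t+ns$ is uniform on $\Z/M\Z$. So for all but a proportion $70\sqrt{\tau/\eta}$ of the integers $t\in[0,M)$,
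\[
 \big\|(p_j(t+n)-u_jp_j(t))_j\big\|\le\tfrac\eta2\big\|(p_j(t))_j\big\|.
\]
Fix $\kappa>0$ and consider the event $\|(f^j_n-u_jf^j)_j\|>\eta\|(f^j)_j\|+\kappa$. For large $M$ in our sequence, $S^t\omega$ can belong to this event only if $t$ is one of the exceptional integers or $t+n\notin[0,M)$. By the ergodic theorem the event has probability at most $70\sqrt{\tau/\eta}$. Now let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motion}]
By ergodic decomposition we may assume that $\varrho$ is ergodic. Combine Lemma~\ref{lem:process} with the case $J=1$, $u_1=1$ of Proposition~\ref{prop:key}.
\end{proof}

\subsection{Khintchine sets and second moments}

\begin{proposition}\label{prop:moment}
Let $f$ be tempered with values in a separable Hilbert space, and suppose that $\spec(f)$ lies in a Khintchine set $K$ with constant $C$. If $R>0$ and $\PP(\|f\|>R)\le1/(32C^4)$, then $\E\|f\|^2\le1200\,C^4R^2$.
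\end{proposition}
\begin{proof}
Fix $\ell\ge1$. Take the data of Definition~\ref{def:kh} for a small $\eps$, with $N$ independent of $\omega$. The notation $o(1)$ refers to $\eps\to0$ with $\ell$ fixed. Put
\[
 Z_j=f^{A_j},\qquad V=\Big(\sum_j\|Z_j\|^2\Big)^{1/2},\qquad V_i=V\circ S^i,\qquad W_i=\sum_j\lambda_j^N\,Z_j\circ S^i .
\]
Apply Proposition~\ref{prop:key} to the $Z_j$, for each value $n$ of $N$, with $\tau=\eps/\sqrt J$ and $\eta=\sqrt{\eps/J}$, and then use the Cauchy--Schwarz inequality. Apply it also for $n=i<\ell$, with $\tau=\ell\eps$ and $\eta=1$. We find that with probability $1-o(1)$,
\begin{equation}\label{eq:approx}
 \|f_{N+i}-W_i\|\le\sqrt\eps\,V_i\quad\text{and}\quad V_i\le2V\qquad(0\le i<\ell).
\end{equation}
Write $\E_N$ for the expectation in $N$ alone. Applying \eqref{eq:kh} to each coordinate in an orthonormal basis, and using Minkowski's inequality for the lower bound, gives
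\begin{equation}\label{eq:khvec}
 \E_N\|W_i\|\ge V_i/C,\qquad\E_N\|W_i\|^2\le C^2V_i^2 .
\end{equation}

We first bound $V$ in probability. By \eqref{eq:khvec} and the Paley--Zygmund inequality, $\|W_0\|\ge V/(2C)$ with $N$-probability at least $1/(4C^4)$. If this holds together with \eqref{eq:approx} and $V>4CR$, then $\|f_N\|>R$ for small $\eps$. Since $f_N$ has the same law as $f$,
\[
 \frac1{4C^4}\,\PP(V>4CR)\le\frac1{32C^4}+o(1).
\]
So with probability at least $\frac78-o(1)$ we have $V_i\le8CR$ for all $i<\ell$.

For each such $\omega$, \eqref{eq:khvec} and Markov's inequality give $\frac1\ell\sum_{i<\ell}\|W_i\|^2\le512\,C^4R^2$ with $N$-probability at least $\frac78$. By \eqref{eq:approx}, the average $\frac1\ell\sum_{i<\ell}\|f_{N+i}\|^2$ is then at most $1200\,C^4R^2$ with probability at least $\frac{49}{64}-o(1)$. The law of this average does not depend on $N$. Letting $\eps\to0$ we obtain
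\[
 \PP\Big(\frac1\ell\sum_{i<\ell}\|f_i\|^2\le1200\,C^4R^2\Big)\ge\frac34\qquad\text{for every }\ell .
\]
These averages converge almost surely to $\E\|f\|^2\in[0,\infty]$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
The first assertion of (a) follows from Lemma~\ref{lem:process} and Proposition~\ref{prop:moment}. The second follows by applying Theorem~\ref{thm:fly} to the ergodic components.

For (b), let $\su(T)\subset\bigcup_iK_i$ with Khintchine sets $K_i$. A non-trivial invariant measure has a non-trivial ergodic component. Let $f$ be the corresponding process, so that $\spec(f)\neq\emptyset$. By Baire's theorem there are an open arc $I$ and an index $i$ with $\emptyset\ne I\cap\spec(f)\subset K_i$. A Khintchine set contains no arc, because it splits into finitely many disjoint closed sets of arbitrarily small diameter. Hence $I\cap\spec(f)$ contains a non-empty clopen subset $A$ of $\spec(f)$.

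We have $f^A\ne0$, since otherwise the spectrum of $f$ would lie in $\spec(f)\setminus A$. As $f^A\circ S=Tf^A$, the law of $f^A$ is a non-trivial invariant measure. It has a finite second moment by Proposition~\ref{prop:moment}. Theorem~\ref{thm:fly} now gives an eigenvalue.
\end{proof}

\begin{lemma}\label{lem:examples}
The following compact sets are Khintchine sets.
\begin{enumerate}
\item[(i)] Single points.
\item[(ii)] The sets $\{z_1\cdots z_d:z_i\in B\}$, where $B$ is a Kronecker set and $d\ge1$.
\item[(iii)] Sets that can be covered by $J$ arcs of radius $\delta$ whose centres satisfy $|\lambda_a\lambda_b-\lambda_c\lambda_e|\ge\gamma$ whenever $\{a,b\}\ne\{c,e\}$, with $\gamma\le1$ and $\delta\sqrt J/\gamma$ arbitrarily small.
\end{enumerate}
Some set of type \textup{(iii)} carries a probability measure whose Fourier coefficients tend to zero.
\end{lemma}
\begin{proof}
For (i) take $J=1$ and $N=0$. In the other cases we use that a bound $\|h\|_4\le c\|h\|_2$ implies $\|h\|_1\ge c^{-2}\|h\|_2$, by H\"older's inequality.

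(ii) The set $B$ is independent and hence contains no arc. Split it into small closed sets $B_1,\dots,B_I$. Let $u_1,\dots,u_I$ be independent Steinhaus variables and let $\kappa>0$ be small. By the Kronecker property and compactness there is a measurable function $N=N(u)$ with finitely many values such that $|z^N-u_i|\le\kappa$ on $B_i$. The pieces are the product sets $\prod_iB_i^{\alpha_i}$, where $\alpha$ is a multi-index of degree $d$, and we choose $\lambda_\alpha$ in the piece. On this piece $|z^N-u^\alpha|\le d\kappa$, so different pieces are disjoint. A multi-index of degree $2d$ is a sum of two multi-indices of degree $d$ in at most $4^d$ ways. Therefore $\E|\sum a_\alpha u^\alpha|^4\le4^d\|a\|^4$, while $\E|\sum a_\alpha u^\alpha|^2=\|a\|^2$. For small $\kappa$ this gives \eqref{eq:pieces} and \eqref{eq:kh}, with $C$ depending only on $d$.

(iii) The arcs are disjoint, since their centres are $\gamma$-separated. Let $N'$ have the Fej\'er distribution $\PP(N'=n)=(1-\cos\gamma n)/(\pi\gamma n^2)$, so that $\E z^{N'}=(1-|\arg z|/\gamma)_+$. Then $\sum a_j\lambda_j^{N'}$ has second moment $\|a\|^2$ and fourth moment at most $2\|a\|^4$. The event $|N'|\le200/\gamma$ has probability at least $0.99$. Conditioning on it gives a variable $N$ that satisfies \eqref{eq:kh} with $C=2$, and $|z^N-\lambda_j^N|\le200\,\delta/\gamma$ on the $j$-th arc.

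The last assertion follows from a classical random construction. Let $\mu_0$ be normalized Lebesgue measure. Given $\mu_{k-1}$ with a bounded density, draw $\lambda_1,\dots,\lambda_J$ independently from it. Put $\gamma=J^{-5}$ and $\delta=J^{-6}$, and let $\mu_k$ be the average of the uniform distributions on the arcs of radius $\delta$ around these points. The separation in (iii) fails with probability $O(J^4\gamma)$.

Moreover, $\sup_n|\hat\mu_k(n)-\hat\mu_{k-1}(n)|\to0$ in probability as $J\to\infty$. For $|n|\le J^7$ this follows from Hoeffding's inequality and from $\hat\mu_{k-1}\in c_0$. For $|n|>J^7$ it follows from $|\hat\mu_k(n)|\le1/J$ and again $\hat\mu_{k-1}\in c_0$. So we can make this supremum at most $2^{-k}$, keep the separation, and halve $\delta$ at least at each step. The limit measure has Fourier coefficients in $c_0$, and at each step its support lies within $2\delta$ of the chosen points.
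\end{proof}

\subsection{Kronecker spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:kronecker}]
Let $K=\su(T)$, let $\varrho$ be ergodic, and take $f$ from Lemma~\ref{lem:process}. For $\varphi\in\Xc^*$ the scalar map $g=\varphi(f)$ is tempered with $\spec(g)\subset K$. By Proposition~\ref{prop:moment} it belongs to $L^2$.

Its spectral measure is carried by $K$. Indeed, let $G$ be the Carleman transform of $g$, and let $h$ be a smooth function vanishing near $K$. As $r\downarrow1$, the mean of $zh(z)(G(rz)-G(z/r))$ over $\Sc$ tends to zero almost surely, and it tends to $\sum_n\hat h(n)g_n$ in $L^2$.

Let $\lambda_i$ enumerate the eigenvalues of $S$ in $K$, with unimodular eigenfunctions $\zeta_i$. Since $K$ is independent, non-trivial monomials in the $\zeta_i$ have mean zero. So the $\zeta_i$ are independent Steinhaus variables. Write
\[
 \varphi(f)=g_\varphi+\sum_i\E[\varphi(f)\bar\zeta_i]\,\zeta_i ,
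\]
where $g_\varphi$ has a continuous spectral measure on $K$. Every linear combination of the functions $g_\varphi\circ S^n$ has such a spectral measure as well. By the Foia\c{s}--Str\u{a}til\u{a} theorem these functions form a centered Gaussian family. The factor that they generate is weakly mixing \cite[Chapter 14]{CFS}, and hence independent of $(\zeta_i)$.

By the closed graph theorem, $\varphi\mapsto\varphi(f)$ is bounded from $\Xc^*$ to $L^2$. By uniform integrability, $\varphi\mapsto\E[\varphi(f)\bar\zeta_i]$ is weak$^*$ sequentially continuous. As $\Xc$ is separable, this functional is evaluation at some $v_i\in\Xc$. From $Tf=f\circ S$ we get $Tv_i=\lambda_iv_i$. We discard the terms with $v_i=0$.

Put $s_m=\sum_{i\le m}\zeta_iv_i$. Then $f-s_m$ is symmetric and independent of $s_m$, so both $f$ and $2s_m-f$ have law $\varrho$. Thus the laws of the $s_m$ are tight, and $s_m$ converges almost surely by the It\^o--Nisio theorem \cite{IN}. The vector $Y=f-\lim s_m$ satisfies $\varphi(Y)=g_\varphi$ and $Y\circ S=TY$. This is the required representation.

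Conversely, the unimodular eigenvalues of $T$ lie in the independent set $K$. So a law of the stated form is a factor of the product of a weakly mixing system and an ergodic rotation, and it is ergodic.
\end{proof}

\subsection{The refinement construction}

All counterexamples come from splitting frequencies repeatedly. We take $\Omega$ to be the Bohr compactification of $\Z$, with Haar measure $\PP$ and translation $S$. Its characters $\chi_\lambda$, $\lambda\in\Sc$, satisfy $\chi_\lambda\circ S=\lambda\chi_\lambda$. A \emph{polynomial} is a finite sum $p=\sum\hat p(\lambda)\chi_\lambda$, and its spectrum is the support of $\hat p$.

Let $E$ be the Hilbert space of sequences $u=(u_n)_{n\in\Z}$ with $\|u\|^2=\sum(1+n^2)^{-1}|u_n|^2<\infty$, and let $B$ be the left shift on $E$. The vectors $e_\lambda=(\lambda^n)_n$ depend continuously on $\lambda\in\Sc$. Since $\|B^j\|=O(1+|j|)$, the formula $h(B)=\sum\hat h(j)B^j$ defines a multiplicative functional calculus for smooth functions $h$ on $\Sc$. For a polynomial $p$ put
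\[
 O(p)=(p\circ S^n)_{n\in\Z}=\sum\hat p(\lambda)\chi_\lambda e_\lambda,\qquad \|p\|_0=\E\min(1,\|O(p)\|).
\]
The functional $\|\cdot\|_0$ is subadditive, and $\|c\chi_\lambda p\|_0\le\max(1,|c|)\|p\|_0$. We also have, pointwise on $\Omega$,
\begin{equation}\label{eq:slow}
 \|O(p)-p\,e_1\|\le\sum_\mu|\hat p(\mu)|\,\|e_\mu-e_1\|.
\end{equation}
So if $p$ is small in measure and its frequencies are close enough to $1$, then $\|p\|_0$ is small.

Start with $f^{(0)}=\chi_{\lambda_0}$. Suppose that $f^{(k)}=\sum_{\lambda\in\Lambda_k}c_\lambda\chi_\lambda$ has been defined, with spectrum $\Lambda_k$. The closed arcs of radius $\delta_k$ around the points of $\Lambda_k$ are the \emph{arcs of level $k$}. We choose $\delta_k\le\delta_{k-1}/2$ so small that these arcs are disjoint and that the following holds:
\begin{equation}\label{eq:relations}
 \parbox{0.8\textwidth}{if points $z_j$ in arcs of level $k$ satisfy $\prod z_j^{n_j}=1$ with $\sum|n_j|\le k$, then the centres of these arcs satisfy the same relation.}
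\end{equation}
Next we choose non-zero polynomials $P_\lambda$ with spectrum within $\delta_k/2$ of $1$, and put
\[
 f^{(k+1)}=\sum_{\lambda\in\Lambda_k}c_\lambda\chi_\lambda P_\lambda .
\]
The points $\lambda\mu$ with $\mu$ in the spectrum of $P_\lambda$ are the \emph{children} of $\lambda$. The unions of the arcs of level $k$ decrease to a compact \emph{limit set} $K_\infty$, which lies in the closure of $\bigcup_k\Lambda_k$.

\begin{definition}
Two non-zero polynomials $P,Q$ form an \emph{$\eps$-pair} if they have the same spectrum, this spectrum lies within $\eps$ of $1$, and
\[
 |\hat Q|\ge|\hat P|,\qquad\|P-1\|_0\le\eps,\qquad\|Q\|_0\le\eps .
\]
\end{definition}

Thus a multiplier of modulus at least one turns $P$, which is nearly $1$, into $Q$, which is nearly $0$. This is impossible in $L^2$, but it can happen in measure.

\begin{lemma}\label{lem:synthesis}
Suppose that at step $k$ each $P_\lambda$ belongs to an $\eps_k$-pair $(P_\lambda,Q_\lambda)$, where $\eps_k$ is small enough in terms of the previous steps. Then there is an operator $T$ on a separable Hilbert space with $\sigma(T)\subset K_\infty$ that has a non-trivial invariant measure and no eigenvalues.
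\end{lemma}
\begin{proof}
Let $h_0=1$. Let $h_{k+1}$ be a smooth function that equals $\hat Q_\lambda(\mu)/\hat P_\lambda(\mu)$ on the arc of level $k+1$ around the child $\lambda\mu$. Then $|h_j|\ge1$ on $K_\infty$ for all $j$. For $j\le k$ the function $h_j$ is constant on the arcs of level $k$. Hence
\begin{align*}
 h_j(B)\,O(f^{(k+1)}-f^{(k)})&=O\Big(\sum_\lambda h_j(\lambda)c_\lambda\chi_\lambda(P_\lambda-1)\Big)\qquad(j\le k),\\
 h_{k+1}(B)\,O(f^{(k+1)})&=O\Big(\sum_\lambda c_\lambda\chi_\lambda Q_\lambda\Big).
\end{align*}
Choose $\eps_k\le\delta_k/2$ so small that the values of $\|\cdot\|_0$ on the $k+2$ polynomials on the right add up to at most $2^{-k-3}$. Then the norms of the left-hand sides are almost surely summable over all $j$ and $k$. So $O(f^{(k)})$ converges almost surely to a random vector $U\in E$ with
\[
 U\circ S=BU,\qquad\sum_j\|h_j(B)U\|<\infty .
\]
Since $\|f^{(0)}\|_0=1$ and the increments add up to at most $\frac14$, the vector $U$ is not almost surely zero.

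Let $E_\infty$ be the closed subspace of all $u\in E$ such that $h(B)u=0$ for every smooth $h$ vanishing near $K_\infty$. Each such $h$ vanishes on $\Lambda_k$ for large $k$, so $U\in E_\infty$ almost surely. Define
\[
 \Hc=\Big\{u\in E_\infty:\ \|u\|_\Hc^2:=\sum_{j\ge0}\|h_j(B)u\|^2<\infty\Big\}.
\]
This is a separable Hilbert space, being isometric to a closed subspace of $\ell^2(E)$. Every $h(B)$ commutes with the $h_j(B)$ and is therefore bounded on $\Hc$. Let $T$ be the restriction of $B$ to $\Hc$. The law of $U$ is a non-trivial invariant measure for $T$.

If $\mu\notin K_\infty$, choose a smooth $h$ equal to $(z-\mu)^{-1}$ near $K_\infty$. Then $h(B)$ inverts $T-\mu$, so $\sigma(T)\subset K_\infty$. Finally, suppose that $Tu=\lambda u$ with $u\ne0$. Then $\lambda\in K_\infty$ and $h_j(B)u=h_j(\lambda)u$. This gives $\|u\|_\Hc^2=\|u\|^2\sum_j|h_j(\lambda)|^2=\infty$, a contradiction.
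\end{proof}

\begin{lemma}\label{lem:cube}
Let $\xi_j\in\Sc\setminus\{1\}$ tend to $1$, and let $\eps>0$ and $j_0\in\N$. Then there is an $\eps$-pair whose spectrum consists of finite products of distinct $\xi_j$ with $j>j_0$, the empty product included.
\end{lemma}
\begin{proof}
Let $\kappa>0$ and let $g$ be a standard complex Gaussian variable. Choose a compact slit annulus $D$ around $0$ whose interior contains $g$ with probability greater than $1-\kappa$. The complement of $D\cup\{0\}$ is connected. By Runge's theorem there is a polynomial $q(w)=\sum q_rw^r$ with $q(0)=1$ and $|q|<\kappa$ on $D$.

Let $z_1,\dots,z_n$ be independent Steinhaus variables, let $s_r$ be their $r$-th elementary symmetric polynomial, and put $g_n=s_1/\sqrt n$. The difference $s_1^r-r!\,s_r$ consists of $O(n^{r-1})$ orthonormal monomials with bounded coefficients. Hence
\[
 Q^*(z):=\sum_rq_r\,r!\,n^{-r/2}s_r(z)
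\]
differs from $q(g_n)$ by $o(1)$ in $L^2$. By the central limit theorem we can fix $n$ with $\E\min(1,|Q^*|)<3\kappa$. The polynomial $Q^*$ has constant term $1$ and degree at most one in each variable.

Now let $m\ge n$ be large. Choose indices $j_0<j_1<\dots<j_n$ such that $|\arg\xi_{j_1}|<1/m$ and each argument is less than $1/(2m)$ times the previous one in modulus. Then $\prod_a\xi_{j_a}^{n_a}\ne1$ whenever $0<\sum|n_a|\le m$. So the joint law of the characters $\chi_{\xi_{j_a}}$ tends to Haar measure on $(\Sc)^n$ as $m\to\infty$. Substitute these characters into $Q^*$ and call the result $Q$. Then $\hat Q(1)=1$. By \eqref{eq:slow}, $\|Q\|_0\le\eps$ if $\kappa$ is small and $m$ is large, and the spectrum of $Q$ then lies within $\eps$ of $1$. Finally put $P=1+\theta(Q-1)$ with $\theta\in(0,1)$ so small that $\|P-1\|_0\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonforcing}]
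Suppose first that $K$ contains an infinite cube. Let $\lambda_0$ be its base point. At each step use, for all $\lambda\in\Lambda_k$, a pair from Lemma~\ref{lem:cube} built from generators that have not been used before. Then every $\Lambda_k$ lies in the cube, so $K_\infty\subset K$, and Lemma~\ref{lem:synthesis} applies.

For the independent set let $D(\theta)=\sum_{|r|\le n}d_re^{ir\theta}$ be the multiple of $\cos^{2n}(\theta/2)$ with $d_0=1$. All $d_r$ are positive. The normalizing constant is $O(\sqrt n)$, so $D$ and $D'$ tend to zero in measure as $n\to\infty$. For each $\lambda\in\Lambda_k$ take a point $\xi_\lambda$ close to $1$, in such a way that the $\xi_\lambda$ are independent modulo the group generated by $\Lambda_k$. Put
\[
 P_\lambda=-\sum_{r\ne0}d_r\chi_{\xi_\lambda}^r,\qquad Q_\lambda=-\sum_{r\ne0}r\,d_r\chi_{\xi_\lambda}^r .
\]
In the variable $e^{i\theta}=\chi_{\xi_\lambda}$ these are $1-D$ and $iD'$. By \eqref{eq:slow} they form an $\eps_k$-pair if $n$ is large and $\xi_\lambda$ is then taken close enough to $1$. So Lemma~\ref{lem:synthesis} applies.

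The children of $\lambda$ are the points $\lambda\xi_\lambda^r$ with $1\le|r|\le n$. Hence children of distinct points of $\Lambda_k$, one for each point, satisfy no non-trivial relation. Finitely many distinct points of $K_\infty$ lie in distinct arcs of level $k$ for all large $k$. By \eqref{eq:relations} at level $k+1$, they satisfy no non-trivial relation either.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
(a) There are Kronecker sets of Hausdorff dimension $1$ \cite{Wi,Ka}. Apply Theorem~\ref{thm:forcing} and Lemma~\ref{lem:examples}.

(b) Let $K_0$ be compact with positive measure. By continuity of translation in $L^1$ we can choose $\xi_j\ne1$ with $\xi_j\to1$ such that every $K_j=K_{j-1}\cap\bar\xi_jK_{j-1}$ has positive measure. Any point of $\bigcap_jK_j$ is the base point of an infinite cube in $K_0$. For the second claim, note that the closure of a cube is covered by $2^k$ arcs of radius $\sum_{j>k}|\arg\xi_j|$. This radius can be made to decrease as fast as we like.

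(c) For a compact set $F\subset\{0,1\}^\N$ put
\[
 K_F=\Big\{\exp\Big(i\sum_j3^{-j}y_j\Big):\ y\in\{0,1\}^\N,\ y\le x\text{ coordinatewise for some }x\in F\Big\}.
\]
The map $F\mapsto K_F$ is continuous for the Hausdorff metrics. Let $\mathcal Q$ be the set of finitely supported sequences. If $F\subset\mathcal Q$, then $K_F$ is countable, and it is forcing by Theorem~\ref{thm:forcing}(b). Otherwise $K_F$ contains an infinite cube and is not forcing. By a theorem of Hurewicz \cite[27.4]{Ke}, the family of compact subsets of $\mathcal Q$ is not analytic. So the family of forcing sets is not analytic either.
\end{proof}

\subsection{A non-Gaussian process on an independent set}

The pairs used above are large in $L^2$. For Theorem~\ref{thm:indep} we have to destroy relations between frequencies by changes that are small in $L^2$. We first modulate the phases, which does not change the distribution at a fixed time, and then truncate.

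\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We run the refinement construction in such a way that, at each level,
\[
 f^{(k)}=\sum_{m\in F}c_m\chi_{\alpha^m},\qquad\alpha^m=\alpha_1^{m_1}\cdots\alpha_d^{m_d},
\]
where $\alpha_1,\dots,\alpha_d$ are independent and $F\subset\Z^d$ is a finite set on which $m_1=1$. We start with $f^{(0)}=\chi_{\alpha_1}$. The $\chi_{\alpha_a}$ are independent Steinhaus variables, and the law $\varrho_k$ of $O(f^{(k)})$ is an ergodic measure for $B$.

\emph{Step 1: one refinement.} A \emph{circuit} is a minimal linearly dependent subset $C$ of $F$. Since $m_1=1$ on $F$, we have $|C|\ge3$. Up to scaling, $C$ has a single relation $\sum_{m\in C}n_mm=0$, and all $n_m$ are non-zero. Choose $m_C\in C$ for which $|n_m|$ is minimal. Choose a linear form $\ell_C$ on $\R^d$ with $\ell_C(m)=\operatorname{sign}n_m$ on the linearly independent set $C\setminus\{m_C\}$. Then $|\ell_C(m_C)|\ge|C|-1\ge2$, so
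\begin{equation}\label{eq:circuit}
 \ell_C(m_C)^2>\sum_{m\in C\setminus\{m_C\}}\ell_C(m)^2 .
\end{equation}
Let $\mathcal L$ be the list of these forms together with the form $m\mapsto m_1$. Introduce angles $\theta_{\ell,p}$ for $\ell\in\mathcal L$ and $1\le p\le n$, and put
\[
 V_m(\theta)=\prod_{\ell\in\mathcal L}\prod_{p=1}^n\exp\big(i\eta\,\ell(m)\cos\theta_{\ell,p}\big).
\]
Since $|V_m|=1$, the numbers $|\hat V_m(r)|^2$ form a product probability measure on $\Z^{\mathcal L\times\{1,\dots,n\}}$. Under this measure, a coordinate in the block of $\ell$ is non-zero with probability
\[
 1-J_0(\eta\ell(m))^2=\tfrac12\eta^2\ell(m)^2+O(\eta^4),
\]
where $J_0$ is the Bessel function. Fix $\eta>0$ so small that these probabilities satisfy the strict inequalities corresponding to \eqref{eq:circuit}, and that they lie in $(0,1)$ for the form $m_1$.

Let $\eps>0$ and take $n$ large. Then $|\hat V_m(r)|^2\le\frac12$ for all $m$ and $r$. By the weak law of large numbers there are finite subsets $R_m$ of the supports of the $\hat V_m$, of mass at least $1-\eps^2$, with the following property. For each circuit $C$ and each choice of $r_m\in R_m$, $m\in C$, the vector $r_{m_C}$ has more non-zero coordinates in the block of $\ell_C$ than all the other $r_m$ together. In particular,
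\begin{equation}\label{eq:broken}
 \sum_{m\in C}n_mr_m\neq0 .
\end{equation}
Choose new frequencies $\beta_{\ell,p}$ close to $1$ that are independent together with the $\alpha_a$, and refine with
\[
 P_{\alpha^m}=\sum_{r\in R_m}\hat V_m(r)\chi_{\beta^r}.
\]
The children of $m$ are the vectors $(m,r)$ with $r\in R_m$.

Define random angles by $e^{i\theta_{\ell,p}}=\chi_{\beta_{\ell,p}}$. As $m\mapsto V_m(\theta)$ is a character of $\Z^d$ and $\theta$ is independent of the $\chi_{\alpha_a}$, the vector
\[
 U=\sum_mc_m\chi_{\alpha^m}V_m(\theta)\,e_{\alpha^m}
\]
has law $\varrho_k$. Replacing $V_m(\theta)$ by $P_{\alpha^m}$ changes $U$ by at most $\eps\|e_1\|\,\|f^{(k)}\|_2$ in $L^2(\Omega;E)$. The resulting vector differs from $O(f^{(k+1)})$ by an amount that tends to zero uniformly as $\beta\to1$. So we can make $\varrho_{k+1}$ as close to $\varrho_k$ as we like in the quadratic Wasserstein distance on $E$.

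\emph{Step 2: the limit.} The ergodic measures form a $G_\delta$ subset of the $B$-invariant measures in the weak topology. Indeed, ergodicity means that the variances of the Birkhoff averages have infimum zero for each of countably many bounded continuous functions. If the steps are small enough, the $\varrho_k$ therefore converge in the Wasserstein distance to an ergodic measure $\varrho$ within distance $\frac1{10}$ of $\varrho_0$.

Under $\varrho$, the coordinates $(u_n)$ form an ergodic stationary $L^2$ process with $\E(|u_0|-1)^2\le\frac1{100}$. The law of $u_0$ is rotation invariant, because $m_1=1$ throughout. A rotation invariant complex Gaussian variable $g$ satisfies $\E(|g|-1)^2\ge1-\frac\pi4$. So the process is not Gaussian.

Its spectral measure is the weak limit of the measures $\sum_{\lambda\in\Lambda_k}|c_\lambda|^2\delta_\lambda$, and so it is carried by $K_\infty$. At each step the mass of a point is split among its children, with possible loss, and each child receives at most half. Hence every arc of level $k$ has mass at most $2^{-k}$, and the spectral measure is continuous.

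\emph{Step 3: independence.} Suppose that distinct points $z_1,\dots,z_s\in K_\infty$ satisfy a non-trivial relation. For all large $k$ they lie in distinct arcs of level $k$. Let $m^1(k),\dots,m^s(k)$ be the integer vectors of the centres, and let $\mathcal R_k\subset\mathbb Q^s$ be the space of linear relations between these vectors. By \eqref{eq:relations}, $\mathcal R_k\ne\{0\}$ for all large $k$. Since children extend their parents, $\mathcal R_{k+1}\subset\mathcal R_k$. But $\mathcal R_k$ contains the relation of some circuit, and by \eqref{eq:broken} this relation does not belong to $\mathcal R_{k+1}$. So the dimension drops at every step, which is impossible.
\end{proof}

\end{document}
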